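# Which quadrant walks with long forward steps are algebraic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tutte's invariant method explains why the quadrant walks of Kreweras and Gessel have algebraic generating functions. We determine how far this phenomenon extends when forward steps may be arbitrarily long, backward steps remaining small. Among these infinitely many step sets, exactly six non-singular ones, up to symmetry, give a non-trivial algebraic series. If weights and arbitrary starting points are allowed, and some step has a coordinate at least 4, the algebraic cases form a single family of stretched Gessel models, with explicit starting points. We also classify the models that admit a rational invariant: apart from models with steps of bounded size, they form three explicit families.

## 1. Introduction

Let $S(x,y)=\sum c_{i,j}x^iy^j$ be a Laurent polynomial with non-negative coefficients and no constant term. The pairs $(i,j)$ with $c_{i,j}>0$ are the *steps*, and the weight of a walk is the product of the coefficients of its steps. We call $S$ *unweighted* if all coefficients are 0 or 1. For $k,l\ge1$, consider
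$$Q(x,y)\equiv Q(x,y;t)=\sum_{i,j,n\ge0}q(i,j;n)x^iy^jt^n,$$
where $q(i,j;n)$ is the total weight of the $n$-step walks from $(k-1,l-1)$ to $(i,j)$ that stay in $\mathbb N^2$.

For steps in $\{-1,0,1\}^2$, the nature of this series is well understood [5, 4, 15, 10], including in the weighted case [8, 11]. For unweighted walks starting at the origin, it is algebraic in four non-trivial cases: Kreweras' steps $\{\nearrow,\leftarrow,\downarrow\}$, their reverses, the union of these two sets, and Gessel's steps $\{\rightarrow,\nearrow,\leftarrow,\swarrow\}$. Bernardi, Bousquet-Mélou and Raschel [1] traced this algebraicity back to two rational objects, an invariant and a decoupling function.

Their functional equation keeps its shape as long as the *backward* steps are small. In this paper, a *model* is a polynomial $S$ such that:

1. every step satisfies $i,j\ge-1$;
2. the origin lies in the interior of the convex hull $P$ of the steps (non-singularity);
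3. some step lies in $\mathbb N^2$ (otherwise no walk leaves the origin).

Let $b$ and $d$ be the largest abscissa and the largest ordinate of a step. The *size* of the model is $\max(b,d)$.

Bostan, Bousquet-Mélou and Melczer [3] attached an *orbit* to every step set, and determined by computer which unweighted models of size 2 have a finite one. Bonnet and Hardouin [2] extended Tutte's method to long forward steps, and proved the algebraicity of
$$S=(1+x^2)\Big(y+\frac1{xy}\Big)+\lambda x,\tag{1}$$
conjectured in [3] for $\lambda=0,1$. To our knowledge, all explicit classifications so far concern steps of bounded size.

Are there many more algebraic models? We show that there are not.

**Theorem 1.** *Up to exchanging $x$ and $y$, exactly six unweighted models have an algebraic series $Q$ for walks starting at the origin: the four small-step models above, and the models (1) with $\lambda=0$ and $\lambda=1$.*

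The *stretched Gessel models* are
$$S=(1+\eta y)\Big(\frac a{xy}+cx^b\Big),\qquad a,c,\eta>0.\tag{2}$$

**Theorem 2.** *Take a weighted model with $b\ge d$ and $b\ge4$, and any starting point $(k-1,l-1)$. Then $Q$ is algebraic if and only if $S$ is a stretched Gessel model and either $(k,l)=(b,1)$ or $k=(b+1)l$. In particular, $Q$ is never algebraic for walks starting at the origin.*

This family and these starting points were singled out in [2], where algebraicity was conjectured. Our third result lists the models that have an invariant, in the sense recalled below.

**Theorem 3.** *A weighted model of size at least 40 has an invariant if and only if, up to exchanging $x$ and $y$, it is one of the following:*

- *a Hadamard model, $S=U(x)+V(x)T(y)$;*
- *a Bézout model, $S(x,\lambda y)=\dfrac{U(x)L(y)-L(x)U(y)}{x-y}$, with $\lambda\ne0$ and $L$ a polynomial of degree at most 1;*
- *a stretched Gessel model, or its mirror image $S(x,1/y)$.*

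*Here $U,V,T$ are Laurent polynomials.*

The proofs have two parts.

- We show that algebraicity forces the existence of an invariant and of a decoupling function, and prove a converse that covers (1) and (2) (Sections 2 and 3).
- An invariant makes the orbit a finite and highly symmetric graph. We read explicit pieces of this graph from the polygon $P$, and find that they are rarely compatible with the symmetry (Sections 4 to 7).

The Galois action on the orbit is due to Bonnet and Hardouin [2]; see also Fried [13]. Constraints on invariants coming from leading terms appear in [7, 6], and valuations in $t$ are used for small steps in [5, 9]. Hadamard models and several Bézout models are studied in [3]; for Bezoutians as correspondences with finite orbits, see [17]. Theorem 1 uses the computation of [3] in size 2. Theorem 3 uses a theorem of Müller [16], which rests on the classification of finite simple groups. Theorem 2 uses neither.

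We now recall the basic tools. Removing the last step of a walk gives
$$K(x,y)Q(x,y)=x^ky^l-R_1(x)-R_2(y),\tag{3}$$
where $K=xy(1-tS)$ is the kernel, and
$$R_1(x)=K(0,0)Q(0,0)-K(x,0)Q(x,0),\qquad R_2(y)=-K(0,y)Q(0,y).$$
Write $s=1/t$ and $\mathbb K=\mathbb C(s)$. The kernel vanishes when $s=S(x,y)$, and this substitution makes $\mathbb K(x)$ and $\mathbb K(y)$ subfields of $\mathbb C(x,y)$. An *invariant* is an element $I=I_1(x)=I_2(y)$ of their intersection that is not in $\mathbb K$. The monomial $x^ky^l$ *decouples* if it equals $F(x)+G(y)$ with $F\in\mathbb K(x)$ and $G\in\mathbb K(y)$.

**Notation.** Throughout, $m=b+1$ and $\omega=e^{2i\pi/3}$. We write $K_n$ and $K_{p,q}$ for complete and complete bipartite graphs.

## 2. Stretching Gessel's model

We begin with the positive results. The gluing in the next proof is a variant of the one behind the weak invariants of [1, 12].

**Proposition 4.** *Assume that $(-1,-1)$ is a step, that the model has an invariant, and that $x^ky^l$ decouples. Then $Q$ is algebraic.*

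*Proof.* Let $\kappa\subset\mathbb C$ be a countable field containing the coefficients of $S,I_1,I_2,F,G$. The polynomial $N=xyS$ does not vanish at $(0,0)$. Choose $r<1$ so small that, for $|x|,|y|\le r$, it has no zero and the maps $y\mapsto y/N$ and $x\mapsto x/N$ are univalent. Fix a small $t$, transcendental over $\kappa$.

The curve $xy=tN$ is closed in the open bidisc of radius $r$. It is the graph of a conformal map between open subsets of the discs $|x|<r$ and $|y|<r$. Gluing the discs along this map gives a Riemann surface $Z$. This surface is compact: as $t$ is small, every $x$ with $|x|\ge r/2$ is glued to some $y$ with $|y|\le r/2$, and symmetrically.

By (3), the pairs $(I_1,I_2)$ and $(R_1-F,\,G-R_2)$ define meromorphic functions $I$ and $J$ on $Z$. The critical values of $I$ lie in $\mathbb F\cup\{\infty\}$, where $\mathbb F$ is the algebraic closure of $\kappa(t)$. Hence the covering $(Z,I)$ is defined over $\mathbb F$.

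The poles and polar parts of $J$ are those of $-F$ and $G$, so they are defined over $\mathbb F$. So is the constant term of $J$ at $x=0$, because $R_1(0)=0$. These linear conditions determine $J$, which is therefore defined over $\mathbb F$, and algebraic over $\mathbb F(I)$.

Thus $\Pi(t,x,R_1(x))=0$ for some non-zero polynomial $\Pi$ over $\kappa$. There are countably many such polynomials, so one of them serves for uncountably many $t$, and then for all $t$ by analyticity. The same holds for $R_2$, and we conclude by (3). ∎

In the model (1), the other root of $S(x,\cdot)=s$ is $y'=1/(xy)$. Symmetric functions of $y$ and $y'$ lie in $\mathbb K(x)$. The function $y^2-sy-\lambda/y-1/y^2$ takes the same value at $y$ and $y'$, so it is an invariant. Moreover $xy=(1/y+1/y')-1/y$ decouples. Proposition 4 thus recovers the algebraicity proved in [2].

**Proposition 5.** *Let $b\ge2$. The model (2) and its mirror image have invariants. For (2), the monomial $x^ky^l$ decouples if and only if $(k,l)=(b,1)$ or $k=ml$. For the mirror image it never does.*

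*Proof.* Rescaling $x$, $y$ and $s$, we may take $a=c=\eta=1$. The other root is $y'=1/(x^my)$, and $s^m=Y(y)Y(y')$ with $Y(y)=(1+y)^m/y^b$. Hence $Y+s^m/Y$ is an invariant. The announced decouplings are
$$x^by=\frac{sy}{1+y}-\frac1x,\qquad (x^my)^l=(y^{-l}+y'^{-l})-y^{-l}.$$

Conversely, assume that $x^ky^l=F(x)+G(y)$. We allow $l<0$, which covers the mirror image. Write $y=\xi^{-m}$ and $x=\xi\theta$. Then $y'=\theta^{-m}$ and $s=\Phi(\xi)\Phi(\theta)$, where $\Phi(z)=1/z+z^b$. With $e=k-ml$, we get
$$\xi^e\theta^k-\xi^k\theta^e=G(\xi^{-m})-G(\theta^{-m}).$$
This identity persists if $\xi$ or $\theta$ is replaced by another solution of $\Phi(\xi')=\Phi(\xi)$ or $\Phi(\theta')=\Phi(\theta)$. The alternating sum of the four identities is
$$(\xi^e-\xi'^e)(\theta^k-\theta'^k)=(\xi^k-\xi'^k)(\theta^e-\theta'^e).$$
As $\xi$ and $\theta$ are independent, the ratio $(\xi^e-\xi'^e)/(\xi^k-\xi'^k)$ is constant.

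Let $\xi\to\infty$, and take the branch $1/\xi'=\xi^b+1/\xi+O(\xi^{-b^2})$. If $e>0$, the ratio is equivalent to $\xi^{e-k}$, which is not constant. If $e=0$, then $k=ml$. If $e=-j<0$, the ratio is equivalent to $-\xi^{bj-k}$. Hence $k=bj$ and $l=j$, and
$$\xi'^{-j}-\xi^{bj}=\xi^{-j}-\xi'^{bj}\to0.$$
The left-hand side is equivalent to $j\xi^{b(j-1)-1}$, so $j=1$. ∎

## 3. Invariants and decoupling are necessary

**Proposition 6.** *If $Q$ is algebraic, the model has an invariant and $x^ky^l$ decouples.*

*Proof.* The series $R_1$ belongs to the field $\mathcal M$ of meromorphic functions on the domain $|x|<1$, $|t|<1/S(1,1)$. We first show that $K(x,Y)$ is irreducible in $\mathcal M[Y]$.

For generic $x$, a small loop around $t=0$ permutes cyclically the $d$ large roots, and fixes the small one. So if $K$ were reducible, the small root would be an element $Y(x,t)$ of $\mathcal M$, real for real arguments. Fix a small $t>0$. The extreme coefficients of $K(x,\cdot)$ do not vanish for $x\in(0,1)$, so $Y$ has neither zero nor pole there. It is positive at $x=1/2$, hence on $(0,1)$. But by non-singularity, $S(x,y)\to\infty$ as $x\to0^+$, uniformly in $y>0$. This contradicts $S(x,Y)=1/t$.

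Now substitute $t=1/S(x,y)$ near a point where $|x|,|y|<1$ and $|S|>S(1,1)$. Then $R_1+R_2=x^ky^l$, so $R_1$ and $R_2$ generate the same finite extension of $\mathbb C(x,y)$. By the irreducibility just proved, $y$ has the same degree over $\mathbb K(x,R_1)$ as over $\mathbb K(x)$. Hence the minimal polynomial of $R_1$ over $\mathbb C(x,y)$ has its coefficients in $\mathbb K(x)$. Likewise, that of $R_2$ has its coefficients in $\mathbb K(y)$. Taking normalized traces gives $x^ky^l=F(x)+G(y)$.

The minimal polynomial of $R_1-F=G-R_2$ then has its coefficients in $\mathbb K(x)\cap\mathbb K(y)$. Suppose that there is no invariant. Then $R_1-F$ depends on $t$ only. So, for a generic small $t>0$, the series $R_1$ and $R_2$ are rational, and $x^ky^l-R_1-R_2$ vanishes on the whole curve $K=0$.

The series $Q$ converges on $D=\{x,y>0: tS<1\}$, a domain that is bounded and convex in logarithmic coordinates. Choose $(x_0,y_0)\in\partial D$ where both partial derivatives of $S$ are positive. Then $x_0$ and $y_0$ lie in the projections of $D$, so $R_1$ and $R_2$ are analytic at these points. By (3), $Q$ remains bounded in $D$ near $(x_0,y_0)$, whence $Q(x_0,y_0)<\infty$.

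On the other hand, the random walk with step probabilities $tc_{i,j}x_0^iy_0^j$ has a positive drift in both coordinates. By our assumptions on the steps, it can move arbitrarily far from both axes within the quadrant. It therefore stays in the quadrant forever with positive probability. This gives $Q(x_0,y_0)=\infty$, a contradiction. ∎

The third condition in the definition of a model is not used in Sections 4 to 6.

## 4. The graph of the orbit

In this section $S$ may be any Laurent polynomial involving both variables. Let $\Omega$ be an algebraic closure of $\mathbb C(x,y)$. Form a bipartite graph on two copies of $\Omega^*$, joining a *left* vertex $x'$ to a *right* vertex $y'$ when $S(x',y')=s$. Let $\Gamma$ be the component of the edge $(x,y)$. Its edges form the orbit of [3]. For a model, left vertices have degree $d+1$ and right vertices have degree $m$.

Apart from the statements on 2-transitivity and 4-cycles, the next lemma is in [2].

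**Lemma 7.**

(a) *The graph $\Gamma$ is edge-transitive. For a model, the stabilizer of a vertex is 2-transitive on its neighbours.*

(b) *There is an invariant if and only if $\Gamma$ is finite. In this case one can choose $I$ so that the vertices are the roots of $I_1(X)=I$ and of $I_2(Y)=I$.*

(c) *If $x^ky^l$ decouples, its alternating sum along any closed walk of $\Gamma$ vanishes. For a model, $\Gamma$ then has no 4-cycle.*

*Proof.* (a) By connectivity, every edge is a pair of algebraically independent elements. It is thus the image of $(x,y)$ under a $\mathbb K$-automorphism of $\Omega$, and this automorphism preserves $\Gamma$. For a model, the equation $S(X,y)=s$ is irreducible over $\mathbb K(y)$. As $s\to\infty$, it has one root of order $1/s$ and $b$ conjugate roots of order $s^{1/b}$. Its Galois group is transitive and contains a $b$-cycle, so it is 2-transitive.

(b) If there is an invariant, $\mathbb K(x)\cap\mathbb K(y)=\mathbb K(I)$ by Lüroth's theorem, and every left vertex satisfies $I_1(x')=I$. Conversely, let $\Gamma$ be finite. The coefficients of $\prod(X-x')$, taken over the left vertices, are fixed by all automorphisms of $\Omega$ over $\mathbb K(x)$ or over $\mathbb K(y)$. They lie in the intersection of these fields, and not all in $\mathbb K$. Both claims follow.

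(c) The decoupling identity holds on every edge, so alternating sums telescope. On a 4-cycle, the sum is $(x_1^k-x_2^k)(y_1^l-y_2^l)$. By 2-transitivity, $(x_1,x_2)$ is conjugate to a pair of roots of orders $1/s$ and $s^{1/b}$, so $x_1^k\neq x_2^k$. Similarly $y_1^l\ne y_2^l$. ∎

To see pieces of $\Gamma$, we use non-archimedean absolute values on $\Omega$, trivial on $\mathbb C$. Either $|s|>1$, or the absolute value is trivial on $\mathbb K$. In the second case we say that we work *at infinity*. We use the following terms.

- We write $z\approx z'$ if $|z-z'|<|z|$.
- An element $z$ is *large* if $|z|>1$, and *small* if $|z|<1$.
- It is *free* if no positive power of $|z|$ is an integer power of $|s|$.

We may prescribe any free value for $|x|$, or for $|y|$. The leading terms of the neighbours of this vertex are then given by the Newton polygon.

**Lemma 8.** *Assume that $\Gamma$ is finite.*

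(a) *If $z\approx z'$ are vertices on the same side and $z$ is free, then $z=z'$.*

(b) *At infinity, the ratio of two large vertices on the same side is $\approx$ a root of unity. The same holds for small vertices.*

*If $S$ is a model, then moreover:*

(c) *at most one side of $P$ has its outer normal in $(0,\infty)^2$;*

(d) *if $(i,j)$ is a vertex of $P$ with $i,j\ge1$, then $\Gamma$ contains $i$ left vertices and $j$ right vertices forming a $K_{i,j}$;*

(e) *for a side $\sigma$ as in (c), the sum $S_\sigma$ of the terms of $S$ lying on $\sigma$ has an invariant.*

*Proof.* (a) Say $z$ is a right vertex, and write $I_2=p/q$ with $p,q\in\mathbb K[Y]$. As $z$ is free, each of $p(z)$ and $q(z)$ has a single dominant term. Subtracting a multiple of $q$ from $p$, we may assume that their degrees $e_p,e_q$ differ. If $z'=z(1+\varepsilon)$ with $0<|\varepsilon|<1$, then $I_2(z')/I_2(z)-1\approx(e_p-e_q)\varepsilon\ne0$, a contradiction.

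(b) After a Möbius transformation of $I$, we have $I_2(\infty)=\infty$. Then $I_2(z)\approx cz^e$ for all large $z$. Small vertices are treated in the same way.

(c) If both ends of an edge are large, then also $I_1(\infty)=\infty$, and $|x|^{e'}=|y|^e$ for fixed $e,e'$. This determines the normal.

(d) Take a monomial absolute value on $\mathbb C(x,y)$, with $\log|x|$ and $\log|y|$ rationally independent, such that $x^iy^j$ dominates the other monomials of $S$. Then $x$ and $y$ are free. The vertex $y$ has a neighbour $\approx\zeta x$ for each $\zeta^i=1$. Each of these has a neighbour $\approx\zeta'y$ for each $\zeta'^j=1$. Apply (a).

(e) Grade $\mathbb C(x,y)$ by an integer outer normal of $\sigma$, so that $S$ has positive degree and leading form $S_\sigma$. As $x$ and $S_\sigma$ are algebraically independent, leading forms of elements of $\mathbb K(x)$ lie in $\mathbb C(x,S_\sigma)$. The same holds for $y$.

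The degree defines a valuation of $\mathbb K(x)$ whose residue field is transcendental over $\mathbb C$. So is the residue field of $\mathbb K(I)$, over which $\mathbb K(x)$ is finite. Thus some element of $\mathbb K(I)$ has a non-constant leading form of degree 0. This form is an invariant of $S_\sigma$. ∎

We use (a) constantly, to identify a vertex by its leading term.

When $S=s$ is quadratic in $y$, we regard each left vertex as an edge joining its two neighbours. This gives an edge-transitive graph $H$ on the right vertices. It is simple if and only if $\Gamma$ has no 4-cycle.

## 5. Models with small vertical steps

Let $d=1$ and $b\ge2$. Write
$$S=A(x)/y+B(x)+C(x)y,$$
and let $\alpha,\beta,\gamma$ be the degrees of $A,B,C$. The graph $H$ is $m$-regular, and the ends of an edge $x$ satisfy
$$yy'=A(x)/C(x),\qquad y+y'=(s-B(x))/C(x).\tag{4}$$
Taking the mirror image exchanges $A$ and $C$, and does not change $H$.

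**Proposition 9.** *Assume that $H$ is finite and simple. Then, possibly after taking the mirror image, one of the following holds:*

(i) *$S$ is a stretched Gessel model;*

(ii) *$b=2$ and $H$ has more than six vertices;*

(iii) *$\beta<b=\gamma$, and $(b,\alpha)$ is $(2,0)$, $(2,1)$ or $(3,1)$.*

*Proof.* By Lemma 7(a), the number $\nu$ of common neighbours of the two ends of a path of length 2 in $H$ does not depend on the path.

Let $|s|>1$, and let $y$ be free with $1/|s|<|y|<1$. Exactly one edge at $y$ is small. It satisfies $x\approx c_{-1,j}y^j/s$, where $(-1,j)$ is the lowest step of abscissa $-1$. By (4), its other end is
$$z\approx\text{const}\cdot s^{-\delta}y^{j\delta-1},\tag{5}$$
where $\delta$ is the order of $A/C$ at 0. As $y$ is free, $|z|\ne|y|$.

If $\alpha=\gamma=b$ and $|y|$ is close to 1, the $b$ other edges at $y$ all end at $\approx\text{const}/y$, and $H$ is not simple. We may thus assume $\alpha<b$.

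**Case $\beta<b$.** Then $\gamma=b$. At infinity, a large edge has two small ends. They have the same absolute value by Lemma 8(b), so $2\deg(s-B)\le\alpha+b$. Their ratio is $\approx\zeta^{\pm1}$, where
$$\zeta+2+1/\zeta=\lim_{x\to\infty}\frac{(s-B)^2}{AC}.\tag{6}$$
A small vertex has $b-\alpha$ large edges. As $H$ is simple, either $b-\alpha=1$ and $\zeta=-1$, or $b-\alpha=2$ and $\zeta\ne-1$.

It remains to exclude $\alpha\ge2$. Assume $\alpha\ge1$, let $|s|>1$, and take $|y|=|s|^v$ with $v$ irrational and $-1<v<(\alpha-b)/(\alpha+b)$. Besides its small edge, $y$ has two kinds of edges.

- There are $b-\alpha$ edges with $|x|^{b-\alpha}=|y|^{-2}$. They end at $\approx\zeta^{\pm1}y$.
- There are $\alpha$ edges with $s\approx A(x)/y$. They end at vertices $u\approx s/C(x)$, with $|u|>|y|$.

Each $u$ has $b$ edges $\approx\varepsilon x$, where $\varepsilon^b=1$, which end at $\approx\varepsilon^\alpha y$. These $b$ ends are distinct, and are the same for every $u$. So $\nu\ge b$ if $\alpha\ge2$.

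Now consider a path $u,y,y_1$ with $|y_1|=|y|$. All neighbours of $u$ but at most one have absolute value $|y|$, while $y_1$ has only $b-\alpha$ such neighbours. Thus $\nu\le b-\alpha+1$. Hence $\alpha\le1$, and (iii) holds.

**Case $\beta=b$.** Let $|s|>1$, and take $y$ free with $|y|$ slightly less than 1. Its $b$ large edges satisfy $s\approx c_{b,0}x^b$. Both $A(x)/y$ and $C(x)y$ are smaller than $s$, and passing to the other end $y'$ exchanges them. So $y'$ also has $b$ edges with $s\approx c_{b,0}x^b$. By (4) and the simplicity of $H$, we obtain a subgraph $K_{b,b}$, with parts
$$\mathcal Y=\{\approx\varepsilon y:\varepsilon^b=1\},\qquad \mathcal Y'=\{\approx\varepsilon y':\varepsilon^b=1\}.$$
In particular $\nu\ge b$.

Let $b\ge3$, and consider the path $z,y,y'$. The vertex $z$ must be adjacent to at least $b-1\ge2$ vertices of $\mathcal Y$. These have the same $m$ neighbours, so $\nu=m$ and $H=K_{m,m}$.

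If $b=2$, then $H\ne K_4$, because $z\notin\mathcal Y$. The only edge-transitive cubic graph on six vertices is $K_{3,3}$. So either (ii) holds or $H=K_{m,m}$.

We assume from now on that $H=K_{m,m}$, and derive (i) in three steps.

*Step 1: $C$ is a monomial.* The small edges of all vertices of $\mathcal Y$ end at the same vertex $z$. By (5), $b$ divides $j\delta-1$. Thus $j\ne0$.

If $j=1$, then $j\delta-1$ is the order of $A$ at 0, which must be 0 since $\alpha<b$. From $1/z=(s-B)/A-1/y$ we get $1/z-s/c_{0,-1}\approx-1/y$. This varies with $y\in\mathcal Y$, a contradiction.

So $j=-1$, and $j\delta-1$ is the order of $C$ at 0, which is 0 or $b$. Suppose it is 0, and use $z=(s-B)/C-y$. Up to a constant factor, the leading term of $z-s/c_{0,1}$ is $sy$ if $c_{-1,0}\ne0$, is $1/y$ if $c_{-1,0}=0\ne c_{1,1}$, and is $y$ otherwise. This again varies with $y\in\mathcal Y$.

Hence $C=c_{b,1}x^b$ and $c_{-1,-1}>0$. Also $c_{-1,0}>0$, since otherwise no step would lie above the diagonal. Set $y_0=-c_{-1,-1}/c_{-1,0}$. Then $T(x)=S(x,y_0)$ is a polynomial.

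*Step 2: $T$ is constant.* Work at infinity, with $y$ large. All edges at $y$ satisfy $c_{b,1}x^my\approx-c_{-1,0}$, so all neighbours of $y$ are $\approx y_0$. Let $y'$ be one of them. As $H=K_{m,m}$,

$(\ast)$ every neighbour of $y'$ has all its neighbours $\approx y_0$.

Suppose that $T$ is not constant, and let $x_1\in\overline{\mathbb K}$ satisfy $T(x_1)=s$. Then $y'$ has an edge $\approx x_1$. It ends at $\approx y_1:=A(x_1)/(C(x_1)y_0)$, and $y_1\notin\mathbb C$. The polynomial $\Pi(X)=X(S(X,y_1)-s)$ thus has degree $m$ and a non-zero constant term.

By $(\ast)$, every root $\xi$ of $\Pi$ satisfies $T(\xi)=s$ and $A(\xi)/C(\xi)=y_0y_1$. So $\Pi$ has at most $b$ distinct roots, and they are conjugate over $\mathbb C(s,y_1)$. Consequently all of them are multiple.

Now give $\overline{\mathbb K}$ an absolute value with $|s|>1$. All roots of $\Pi$ have absolute value $|x_1|>1$. Its leading coefficient has absolute value 1, and its constant term has absolute value $|1/y_1|=|x_1|^{b-\alpha}$. Hence $\alpha=-1$, and the coefficients of $X^2,\dots,X^b$ lie in $\mathbb C$. Therefore $\Pi(x_1X)/x_1^m$ reduces to $c_{b,0}X^m+\lambda X+\lambda'$ with $\lambda'\ne0$. As $m\ge3$, such a polynomial has a simple root, a contradiction.

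*Step 3: $A$ is a monomial.* Since $T$ is constant, $y'$ has a large edge, whose other end $y''$ is small. If $A$ had a root $\xi\in\mathbb C^*$, then $y''$ would have an edge $\approx\xi$, ending at $\approx(s-B(\xi))/C(\xi)$. This contradicts $(\ast)$. So $A=c_{-1,-1}/x$ and $T=0$, which gives $S=(1-y/y_0)(A/y-y_0C)$. This is (2). ∎

**Proposition 10.** *Assume that $H$ is finite and simple, and that $S$ or its mirror image satisfies (iii). If $S$ is unweighted and $xy$ decouples, then $S$ is one of the models (1).*

*Proof.* Consider first the version of the model that satisfies (iii). If $b-\alpha=2$, the limit (6) is $c_{b-1,0}^2$. It is non-zero, so $\zeta=\omega^{\pm1}$ and $H$ contains a triangle. If $(b,\alpha)=(2,1)$, the vertices $u$, $y$ and $\approx-y$ of the previous proof form a triangle. By 2-transitivity, $H$ is in both cases the complete graph $K_{m+1}$.

Give an edge $x$, oriented from $y$ to $y'$, the weight $x(y-y')$. By Lemma 7(c), every triangle has total weight 0. We work at infinity, with $x$ large.

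Suppose that it is the mirror image of $S$ that satisfies (iii). Then large edges have large ends, and weights of absolute value greater than $|y|$. They form a matching or a union of disjoint triangles. All other weights have absolute value at most $|y|$, by Lemma 8(b). Some triangle contains exactly one large edge, a contradiction.

So $S$ itself satisfies (iii). If $b-\alpha=2$, a large edge $x$ joins $\approx\omega/x$ to $\approx\omega^2/x$. The triangle $y,\omega y,\omega^2y$ then has weight $\approx3(\omega-\omega^2)\ne0$.

Hence $(b,\alpha)=(2,1)$ and $H=K_4$. A large edge joins small vertices $y$ and $\approx-y$, and its weight has absolute value $1/|y|$. The other edges at these vertices are not large. For the weights of the two triangles on this edge to vanish, the two remaining vertices must be large. We may therefore take
$$I_2=g_2y^2+g_1y+g_{-1}/y+g_{-2}/y^2,\qquad g_i\in\mathbb K,\quad g_2g_{-2}\ne0.$$
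With $e_1=y+y'$ and $e_2=yy'$, the equation $I_2(y)=I_2(y')$ reads
$$e_1=\frac{e_2(g_{-1}-g_1e_2)}{g_2e_2^2-g_{-2}}.$$
As $H$ is simple, $x\in\mathbb K(e_1,e_2)=\mathbb K(e_2)$. Thus $A/C$ has degree 1, and equals $1/(x-x_0)$ for some $x_0\in\mathbb C$.

The edge joining the two large vertices reduces to $x_0$. If $x_0\ne0$, the reduction of $CY^2+(B-s)Y+A$ has a non-zero linear coefficient, so its roots cannot both be large. Hence $x_0=0$, and $C=xA$ is a polynomial of degree 2. Finally,
$$\frac{s-B}{C}=\frac{g_{-1}x-g_1}{g_2-g_{-2}x^2}$$
forces $C=1+x^2$ and $B=\lambda x$. ∎

## 6. Models with long steps in both directions

Assume that $\Gamma$ is finite and $b\ge d$. By Lemma 7(a), two right vertices at distance 2 have a fixed number $\mu$ of common neighbours. Define $\mu'$ likewise for left vertices. Counting the 4-cycles through an edge gives
$$d(\mu-1)=b(\mu'-1).\tag{7}$$

Let $d\ge2$. Let $(i_0,d)$ be the rightmost step of ordinate $d$, and $(b,j_0)$ the highest step of abscissa $b$. By Lemma 8(d),
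$$i_0\ge2\ \Rightarrow\ \mu'\ge d,\qquad j_0\ge2\ \Rightarrow\ \mu\ge b.\tag{8}$$

Suppose that $i_0,j_0\le1$. By Lemma 8(c), these two steps are the ends of a side $\sigma$. Write $(b-i_0,\,d-j_0)=\ell\,(p,q)$ with $p,q$ coprime. Then $S_\sigma$ is a monomial times a product of $\ell$ factors $y^q-\rho x^p$.

At infinity, the edges with two large ends are given by $y^q\approx\rho x^p$. The roots $\rho$ are distinct, by Lemma 8(a). If $\varepsilon^p=1$, the vertices $x$ and $\approx\varepsilon x$ have the same $q\ell$ large neighbours. Hence
$$p\ge2\ \Rightarrow\ \mu'\ge d-j_0,\qquad q\ge2\ \Rightarrow\ \mu\ge b-i_0.\tag{9}$$

Now let $p=q=1$, and let $r(\delta)$ be the number of ordered pairs of roots with ratio $\delta$. Large vertices $y$ and $\approx\delta y$ have $r(\delta)$ large common neighbours. The roots have the same modulus, by Lemma 8(b). They are stable under complex conjugation, because $S$ is real. Thus
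$$(\rho,\rho')\mapsto(\bar\rho',\bar\rho)\ \text{ is a ratio-preserving involution.}\tag{10}$$
In particular, $r(\rho/\rho')\ge2$ when $\rho'\ne\rho,\bar\rho$.

### 6.1. Orbits without 4-cycles

**Proposition 11.** *Assume that $d\ge2$ and $b\ge3$, and that $\Gamma$ has no 4-cycle. Then $b=3$, and the model is not unweighted.*

*Proof.* We have $\mu=\mu'=1$. By (8), $i_0,j_0\le1$. By (9), $q=1$, and either $\ell=1$ or $p=1$. In the second case $\ell=b-i_0\ge2$, and (10) gives $\ell=2$.

**Case $\ell=1$.** Here $S_\sigma=cx^{i_0}y^2+c'x^by$. We show that this is impossible.

If $i_0=0$, let $|s|>1$, and take $|x|=|s|^u$ with $u$ irrational and $1/(2b)<u<1/b$. Then $x$ has a neighbour with $s\approx c'x^by$, and another with $cy\approx-c'x^b$. Both are adjacent to every vertex $\approx\varepsilon x$ with $\varepsilon^b=1$. This gives a 4-cycle.

If $i_0=\pm1$, consider the graph $H_\sigma$ attached to $S_\sigma$. It is finite by Lemma 8(e), and edge-transitive. At infinity, a large edge $x$ joins $\approx s/(c'x^b)$ to $\approx-c'x^{b-i_0}/c$. A small edge joins $y$ to $\approx-y$, where $y$ is large if $i_0=1$ and small if $i_0=-1$. There are no other edges.

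Thus $H_\sigma$ is made of blocks $K_{h,h+1}$, together with the matching $y\mapsto-y$ on their parts of size $h+1$. Here $h=b-1$ if $i_0=1$, and $h=b$ if $i_0=-1$, so $h\ge2$. Each part of size $h+1$ is, at leading order, an orbit of the $(h+1)$-th roots of unity.

- If $h$ is odd, a matching edge lies in $h$ triangles, and a block edge in one.
- If $h$ is even, a block edge lies on a 4-cycle, and a matching edge does not.

Both contradict edge-transitivity.

**Case $\ell=2$.** Here $b=3$, and $\sigma$ joins $(1,2)$ to $(3,0)$, or $(1,3)$ to $(3,1)$. Suppose that the model is unweighted. The roots are not $\pm i$, since $r(-1)\le1$. So they are $\omega$ and $\omega^2$.

If $S_\sigma=x(x^2+xy+y^2)$, then at infinity a large vertex $y$ of $H_\sigma$ is joined to $\approx\omega y$, $\approx\omega^2y$ and $\approx-y$. So $H_\sigma$ is a triangular prism, which is not edge-transitive.

If $S_\sigma=xy(x^2+xy+y^2)$, return to $\Gamma$. Let $|s|>1$, and take $|y|=|s|^v$ with $v$ irrational and $1/4<v<1/3$. The vertices $y$ and $\approx\omega y$ have two common neighbours, $\approx\omega^2y$ and $\approx s/y^3$. This is a 4-cycle. ∎

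### 6.2. Orbits with 4-cycles

A *crown* is a graph $K_{m+1,m+1}$ with a perfect matching removed.

Müller [16, Thm. 4.8] determined the primitive monodromy groups of rational functions with exactly two poles. We use the following consequence: *if such a function has degree $m>40$ and a 2-transitive monodromy group, then this group contains the alternating group $A_m$.*

**Proposition 12.** *If $b\ge40$ and $\Gamma$ has a 4-cycle, then $\Gamma$ is complete bipartite or a crown. Here $d=1$ is allowed.*

*Proof.* Apply Müller's theorem to $S(\cdot,y)$, over an algebraic closure of $\mathbb C(y)$. The stabilizer of the edge $(x,y)$ then induces at least $A_b$ on the $b$ other neighbours of $y$.

Each of the $d$ other neighbours of $x$ is adjacent to $\mu-1$ of these $b$ vertices, and by symmetry every subset of that size occurs. So $\binom b{\mu-1}\le d\le b$. Hence either $\mu=m$, or $b=d$ and $\mu\in\{2,b\}$.

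If $\mu=m$, the graph is complete bipartite.

Let $\mu=b$. A vertex at distance 2 from $y$ misses one neighbour of $y$ and has one extra neighbour. Each neighbour of $y$ is missed by some such vertex. Two such vertices missing different neighbours of $y$ have $b$ common neighbours, so they have the same extra neighbour. There is therefore only one extra neighbour, and $\Gamma$ is a crown.

It remains to exclude $b=d$ and $\mu=2$. By (7), $\mu'=2$. By (8) and (9), $p=q=1$ and $\ell\ge39$. Work at infinity, with $y$ large and $I_2(\infty)=\infty$. The monodromy $\tau$ around $I=\infty$ preserves $\Gamma$, and permutes the large right vertices cyclically. Identify these with a group $U$ of roots of unity, through their ratios to $y$.

The vertex $y$ has $m-\ell\le2$ neighbours that are not large. For such a neighbour $o$, let $U_o\subset U$ be the image of its stabilizer in $\langle\tau\rangle$. The large neighbours of $o$ form at most two cosets of $U_o$, because distinct cosets give distinct images of $o$ adjacent to $y$. We obtain at most four cosets in all. Since $\mu=2$, for $\delta\ne1$ we have:

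- $r(\delta)\le2$;
- if $r(\delta)=1$, then $\delta$ lies in one of these cosets;
- if $\delta\in U_o$, then $r(\delta)\le1$.

At most two roots are real, and at most two have their opposite as a root. For any other root $\rho$, the involution (10) fixes exactly one pair of ratio $\rho/\bar\rho$, so $r(\rho/\bar\rho)=1$.

As $\ell-4>16$, there are five roots for which $\rho/\bar\rho$ lies in one and the same coset of some $U_o$. The squares of their mutual ratios lie in $U_o$, so three of them have their mutual ratios in $U_o$. Two of these three are not conjugate. Their ratio $\delta$ lies in $U_o$ and satisfies $r(\delta)\ge2$, a contradiction. ∎

We now recover $S$ from the graph. The *rank* of a polynomial in two variables is the rank of its matrix of coefficients.

**Lemma 13.** *If $\Gamma$ is complete bipartite, the model is Hadamard, up to exchanging $x$ and $y$. If $\Gamma$ is a crown and $b\ge3$, it is a Bézout model.*

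*Proof.* Let $N_s=xy(S-s)$, an irreducible polynomial over $\mathbb K$.

In the first case, $I_1$ and $I_2$ have degrees $m$ and $d+1$. So $N_s$ is proportional to the numerator of $I_1(x)-I_2(y)$, and has rank 2. Consider its minors of order 3 that contain the entry $-s$. They show that the terms of $S$ involving both variables have rank at most 1. Thus
$$S-s=(U(x)-s)+W(y)+V(x)T(y),$$
where $U,V,W,T$ have no constant term. As the rank is 2, either $U,V$ or $W,T$ are linearly dependent. The model is Hadamard.

In the second case, $d=b$. The unique right vertex not adjacent to $x$ lies in $\mathbb K(x)$, and symmetrically. It is thus $\varphi(x)$, for a Möbius transformation $\varphi$ over $\mathbb K$. View $N_s$ as a form of bidegree $(m,m)$, and write $I_1=f/g$, of degree $m+1$. After the substitution $y=\varphi(z)$, the form $N_s$ becomes proportional to the Bezoutian
$$\frac{f(x)g(z)-g(x)f(z)}{x-z}.\tag{11}$$

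We claim that $\varphi$ does not depend on $s$. The matrix of (11) is invertible, and its inverse is a Hankel matrix (Lander's theorem, see [14]). In other words, the inverse of the matrix of $N_s$ defines a linear functional $\Lambda$ on forms of bidegree $(m,m)$. This functional vanishes on the multiples of the bilinear form $D$ that defines the curve $y=\varphi(x)$.

Differentiate with respect to $s$. For forms $u(x)$ and $v(y)$ of degree $m-1$, we get
$$\Lambda(D'uv)=-\Lambda'(Duv).$$
Since $N_s'=-xy$ has rank 1, so has $\Lambda'$. The right-hand side is therefore a bilinear form in $(u,v)$ of rank at most 2.

Suppose that $D'$ is not proportional to $D$. Then it restricts on the curve $D=0$ to a non-zero quadratic form, which we factor over $\overline{\mathbb K}$ as $\lambda_1\lambda_2$. The left-hand side becomes the non-degenerate pairing $\Lambda$ evaluated at $(\lambda_1u,\lambda_2v)$, that is, its restriction to two hyperplanes. Its rank is at least $m-1\ge3$. This contradiction proves the claim.

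As (11) is symmetric, the coefficient $-xy$ of $s$ in $N_s$ also becomes symmetric when $y=\varphi(z)$. Seen as forms of degree $m$, both $x$ and $y$ vanish simply at 0 and to order $b$ at $\infty$. So $\varphi$ fixes these two points, and $\varphi(z)=\lambda z$.

Replace $y$ by $\lambda y$. The antisymmetric forms $xy(x-y)(S-s)$ then have rank 2 for generic $s$. Hence $xy(x-y)S$ has rank 2, and its row space meets that of $xy(x-y)$, which is spanned by $x$ and $x^2$. Let $xL(x)$ be a common non-zero element. Then $(x-y)S=U(x)L(y)-L(x)U(y)$ for some Laurent polynomial $U$. ∎

## 7. The classification

**Proof of Theorem 2.** If $Q$ is algebraic, then $\Gamma$ is finite and has no 4-cycle, by Proposition 6 and Lemma 7. As $b\ge4$, Proposition 11 gives $d=1$. By Proposition 9, $S$ is a stretched Gessel model or its mirror image. Proposition 5 excludes the mirror image and determines $(k,l)$. The converse follows from Propositions 4 and 5. ∎

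**Proof of Theorem 3.** Assume $b\ge d$, and that there is an invariant. If $\Gamma$ has no 4-cycle, Propositions 11 and 9 give the third family. Otherwise, Proposition 12 and Lemma 13 give one of the first two.

Conversely, $T(y)$ is an invariant of a Hadamard model. For a Bézout model, rescale $y$ so that $\lambda=1$. Choose $M$ of degree at most 1 with $M(x)L(y)-L(x)M(y)=x-y$. Then $(U-sM)/L$ is an invariant. The third family is covered by Proposition 5. ∎

**Proof of Theorem 1.** Size 1 is classical [5, 4, 15], and the models (1) are algebraic by Section 2. Let $S$ be an unweighted algebraic model with $b\ge d$ and $b\ge2$. Then $xy$ decouples, and $\Gamma$ is finite without 4-cycles. In particular $S$ is not Hadamard.

For $b=2$ we use the following result of [3, Sec. 8]: *among the 13 110 two-dimensional unweighted step sets in $\{-2,-1,0,1\}^2$ having a coordinate $-2$, every non-Hadamard one with a finite orbit has an orbit of 12 or 18 elements.* It applies to the reversed steps of $S$. Indeed, by non-singularity these are two-dimensional and include a step in $\mathbb N^2$, and reversing the steps does not change $\Gamma$. So $\Gamma$ has at most 18 edges when $b=2$.

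If $d\ge2$, Proposition 11 gives $b=d=2$. But a cubic bipartite graph without 4-cycles has at least 21 edges. So $d=1$, and Proposition 9 applies. Case (i) is excluded by Proposition 5, and case (ii) by the bound of 18 edges. In case (iii), Proposition 10 shows that $S$ is one of the models (1). ∎

## 8. Final comments

For models of size at least 40, our results can be summarized as follows.

| Graph of the orbit | Models | Algebraic series |
|---|---|---|
| complete bipartite | Hadamard | never |
| crown | Bézout | never |
| subdivided $K_{m,m}$ | stretched Gessel | for $(k,l)=(b,1)$ or $k=ml$ |
| subdivided $K_{m,m}$ | their mirror images | never |
| infinite | all others | never |

- The changes $x\mapsto1/x$ and $y\mapsto1/y$ preserve invariants. Theorem 3 thus extends to every non-singular step set which, along each axis, has small steps in at least one of the two directions. This includes the step sets with small forward steps.
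- The bound 40 is used only in Proposition 12, and is probably far from optimal. It cannot be lowered to 2, because of the models (1).
- We have not listed the weighted algebraic models of sizes 2 and 3, nor the other starting points in these sizes. Propositions 6, 9 and 11 strongly restrict the candidates.
- With long backward steps, (3) involves several unknown series on each axis, and the proof of Proposition 6 no longer applies. We do not know which of these step sets are algebraic.
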